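\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\gd{\mathfrak{D}}
\newcommand\sh{SH^{S^1}(k)}
\newcommand\sht{SH(k)}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\z{\mathbb{Z}}
\newcommand\re{\mathbb{R}}
\newcommand\com{\mathbb{C}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\oo{\mathcal{O}}
\newcommand\om{\Sigma^{\infty}}
\newcommand\omt{\Sigma_T^{\infty}}
\newcommand\dima{\dim_{\mathbb{A}^1}}
\newcommand\dimt{\dim_T}
\newcommand\dimm{\dim_{mot}}
\newcommand\dimr{\dim_{re}}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\mx{Max}
\DeclareMathOperator\pic{Pic}
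\DeclareMathOperator\co{Cone}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\fr{Fr}
\DeclareMathOperator\ori{Or}

\begin{document}

\title{Splitting of Cousin complexes for primitive schemes; a comparison of homotopy, motivic, and real cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a perfect field and let $H$ be any cohomology theory that factors through $\sh$. We prove that the Cousin complex for $H$ splits on every primitive essentially smooth $k$-scheme $S$, and that $H(S)$ is a direct summand of the cohomology of each dense open subscheme of $S$. Bondarko proved this for theories that factor through $SH^+(k)$ or through $MGL$-modules. He conjectured it for $\sht$ when $-1$ is a sum of squares in $k$. In fact it suffices that $S$ be affine and that all finite $S$-schemes have trivial Picard groups.

We also give necessary and sufficient conditions. An essentially smooth $S$ has these splitting properties if and only if homotopy modules have no higher cohomology on it. If $k(\sqrt{-1})$ has finite $2$-cohomological dimension, it is enough to test Voevodsky's sheaves with transfers and the real spectrum. Both criteria are the degree zero cases of equalities between cohomological dimensions. Examples show that the second equality needs both the real term and the assumption on $k$.
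\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{b13} Bondarko strengthened the Bloch--Ogus--Gabber theorem (see \cite{chk}) by means of a Gersten weight structure on a category $\gd$ of motivic pro-spectra. Let $S$ be an affine essentially smooth semi-local scheme over an infinite perfect field $k$, and let $H$ factor through $\sh$. His theorem says that the augmented Cousin complex for $H(S)$ splits, and that $H(S)$ is a direct summand of $H(S')$ for each dense open $S'\subset S$.

He also treated the larger class of {\it primitive} schemes. These are the spectra of rings over which a polynomial takes an invertible value as soon as its coefficients generate the unit ideal. Here the proof rests on Walker's theorem on sheaves with transfers \cite{wa}, and so $H$ has to factor through $SH^+(k)$ or through $MGL$-modules. Remark 6.1.3(3) of \cite{b13} conjectures that factoring through $\sht$ is enough if $-1$ is a sum of squares in $k$. Remark 6.2.3 of ibid.\ asks about $\sh$, and suggests trying framed correspondences for $\sht$.

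The sequel \cite{b18} turned the problem into a comparison of three numbers $\dima S\ge \dimt S\ge \dimm S$. They are the cohomological dimensions of $S$ with respect to strictly homotopy invariant sheaves, homotopy modules, and homotopy invariant sheaves with transfers. It is shown there that the splitting property is equivalent to $\dima S=0$, and that it holds for localizations of semi-local schemes at parameters if $k$ is infinite. It is also shown that the $\z[1/2]$-linear versions of $\dimt$ and $\dimm$ agree if $\cd_2k<\infty$.

Our aim is to remove the restrictions on $H$ and to find out exactly when the splitting holds. For an arbitrary perfect $k$ and an essentially smooth $S/k$ we prove the following.

\begin{enumerate}
\item[(A)] Let $S=\spe R$. If all finite $R$-algebras have trivial Picard groups, then $\dima S=0$. Hence {\it the splitting theorem holds for all primitive schemes and all theories that factor through $\sh$}. This proves the conjecture above with no assumption on $-1$. For an arbitrary $R$, the number $\dima S$ is at most the dimension of the maximal spectrum of $R$. See Theorems \ref{taff} and \ref{tmain}.

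\item[(B)] One always has $\dima S=\dimt S$ (Theorem \ref{tcomp}).

\item[(C)] If $\cd_2k(\sqrt{-1})<\infty$, then
$$\dima S=\max(\dimm S,\ \dimr S),$$
where $\dimr S$ is defined by the cohomology of the real spectrum (Theorem \ref{tmot}). No prime is inverted, and $k$ may have characteristic $2$.
\end{enumerate}

One might hope for the simpler formula $\dima=\dimm$, but it is false. Over every formally real field there is a smooth affine variety with $\dimm=0$ and $\dima\ge2$. Over $\com(t_1,t_2,\dots)$ there is an $S$ with $\dimm S\le3$ and $\dima S=4$. One case stays open: we do not know whether $\dimm S=\dimr S=0$ implies $\dima S=0$ when $\cd_2k(\sqrt{-1})$ is infinite.

Several of our arguments have close relatives in the literature. The geometry behind (A) is Quillen's normalization trick with parameters, combined with Pontryagin--Thom maps as in the work of Garkusha and Panin \cite{gp2}. For local rings see also \cite{pa}. The bound by the maximal spectrum is akin to the moving lemmas of Levine \cite{le1} and Schreieder \cite{sch}, which concern neighbourhoods of a fixed subvariety. For (B) we need a weak Freudenthal-type statement, Proposition \ref{pkey}. Stronger statements for $q\ge3$ twists ($q\ge2$ in characteristic $0$) are due to Bachmann and Yakerson \cite{by,ba3}, and related results in characteristic $0$ are due to Levine \cite{le2}. We need $q=1,2$ in all characteristics, so we give an independent proof. It imitates the classical count of double points in topology. The idea of using motives and real spectra together, as in (C), comes from Bachmann's conservativity theorem \cite{ba1}. That theorem concerns objects of $\sht$, whereas we deal with pro-objects.

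The paper is organized as follows. In \S\ref{sprel} we state the known results that we use and define the four dimensions. In \S\ref{scomp} we prove (B), in \S\ref{sprim} the vanishing statements of (A), and in \S\ref{smot} we prove (C). In \S\ref{ssplit} these results are translated into statements on pro-spectra and Cousin complexes. The examples are given in \S\ref{sex}.

\section{Preliminaries: pro-schemes, homotopy modules, and framed correspondences}\label{sprel}

In \S\ref{snot} we fix the notation. In \S\ref{shi} we recall the properties of our coefficient sheaves and define the dimensions. In \S\ref{sfr} we state two theorems on framed correspondences.

\subsection{Notation and conventions}\label{snot}

The base field $k$ is perfect, and $Sm$ is the category of smooth separated $k$-schemes of finite type. Sheaves and cohomology on $Sm$ are taken in the Nisnevich topology. We put $T=\af^1/\gm$ and write $\{j\}$ for the twist $\wedge T^j[-j]$.

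A {\it pro-scheme} $S$ is a filtered projective system of non-empty connected smooth varieties $X_\lambda$ and open embeddings. We call the $X_\lambda$ the {\it models} of $S$, and write $k(S)$ for their function field. Contravariant functors are extended to $S$ by taking direct limits over models. In \cite{b13} disjoint unions of such systems are allowed too; our results apply to them componentwise.

We say that $S$ is {\it affine} if its models can be chosen affine, and then we write $S=\spe R$ for $R=\varinjlim\oo(X_\lambda)$. The ring $R$ is Noetherian, since each of its ideals is extended from any given model. Every non-zero localization of a smooth $k$-domain is of this form.

\subsection{Strictly homotopy invariant sheaves and four dimensions}\label{shi}

Let $HI$ be the category of strictly homotopy invariant sheaves of abelian groups on $Sm$. This is the heart of the homotopy $t$-structure on $\sh$. Inside all sheaves it is closed under kernels, cokernels, extensions, and direct sums. We write $M_{-1}(X)$ for the kernel of the restriction $M(X\times\gm)\to M(X\times\{1\})$, and $M_{-q}$ for the $q$-th iterate of this construction.

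The next statement is proved in \cite{chk}, \cite{hk}, \cite{mo1}, and \cite[Lemma 5.35]{mo2}; see also the summary in \cite[\S2]{ba3}.

\begin{pr}\label{phi}
Let $M\in HI$ and $X\in Sm$.

1. For a closed $D\subset X$, both the Zariski and the Nisnevich groups $H^*_D(X,M)$ are computed by the Cousin complex. Its term of degree $i$ is isomorphic to $\bigoplus M_{-i}(k(x))$, where $x$ runs through the points of $D$ of codimension $i$ in $X$.

2. Let $\iota:W\to X$ be a closed embedding in $Sm$ of codimension $q\ge1$. A trivialization of the determinant of its normal bundle gives an isomorphism $\iota_*:M_{-q}(W)\to H^q_W(X,M)$. These isomorphisms commute with transversal pullbacks.
\end{pr}

\begin{rema}\label{rhi}
Part 1 has the following consequences.

1. $H^i_D(X,M)=0$ if $D$ has codimension $>i$, and also if $M_{-i}=0$.

2. Each class in $H^i(X,M)$ is supported on a closed subset of codimension $\ge i$.

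3. If $M(k(S))=0$, then $M$ vanishes on all open subsets of the models of $S$. Hence $H^*(S,M)=0$.
\end{rema}

The heart of the homotopy $t$-structure on $\sht$ is the category of {\it homotopy modules} \cite[\S\S5--6]{mo3}. These are the sequences $F=(F_j)_{j\in\z}$ in $HI$ equipped with isomorphisms $F_j\cong (F_{j+1})_{-1}$. The functors $F\mapsto F_j$ are exact and respect sums, and $F\{l\}_j=F_{j+l}$. For a closed $D\subset X$ we have
$$\sht(\omt(X/(X\setminus D)),F[i])=H^i_D(X,F_0).$$
For a function field $L/k$ the group $F_*(L)$ is a graded $K^{MW}_*(L)$-module. The elements $\eta$ and $\rho=[-1]$ give morphisms $F\{1\}\to F$ and $F\to F\{1\}$. We write $X_r$ for the real spectrum of a scheme $X$.

\begin{pr}\label{phm}
1. The sheaves $F_0$, for homotopy modules $F$ killed by $\eta$, are exactly the homotopy invariant sheaves that admit Voevodsky transfers.

2. The homotopy modules $F$ on which $\rho$ is invertible correspond to the sheaves $\mathcal G$ of abelian groups on $(\spe k)_r$. Under this correspondence $H^*(X,F_0)=H^*(X_r,\mathcal G)$ for $X\in Sm$, where $\mathcal G$ is pulled back to $X_r$.
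\end{pr}
\begin{proof}
1. See \cite{de1} and \cite[Theorem 1.3.4]{de2}.

2. The main theorem of \cite{ba2} identifies $SH(X)[\rho^{-1}]$ with the category of sheaves of spectra on $X_r$, compatibly with pullbacks. Over $k$ it matches the hearts, because homotopy sheaves are detected on fields and the real spectrum of a field is profinite.
\end{proof}

\begin{defi}\label{ddim}
For a pro-scheme $S$, consider the least $n\ge0$ such that $H^i(S,M)=0$ for all $i>n$ and all $M$ in a given class. We denote it by
\begin{itemize}
\item $\dima S$ for the class $HI$;
\item $\dimt S$ for the class of all $F_0$, where $F$ is a homotopy module;
\item $\dimm S$ for the class of homotopy invariant sheaves with transfers;
\item $\dimr S$ for the class of all $F_0$, where $\rho$ is invertible on $F$.
\end{itemize}
\end{defi}

The first three numbers come from \cite{b18}. They satisfy
$$\max(\dimm S,\dimr S)\le\dimt S\le\dima S\le \operatorname{trdeg}_k k(S).$$
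If $-1$ is a sum of squares in $k$, then $\dimr S=0$. If $k=\re$, then $\dimr S\le n$ means that $\varinjlim H^i(X_\lambda(\re),A)=0$ for all $i>n$ and all abelian groups $A$.

\subsection{Framed correspondences: reminder}\label{sfr}

For $P\in Sm$ let $G(P)$ be the zeroth homotopy module of $\omt P_+$. Thus $\operatorname{Hom}(G(P),F)=F_0(P)$ for every homotopy module $F$.

A {\it framed correspondence} from $U\in Sm$ to $P$ is a diagram $U\leftarrow Z\to P$ in which $Z\to U$ is finite syntomic, together with a trivialization of the cotangent complex $L_{Z/U}$ in the $K$-theory space of $Z$. The equivalence classes form a monoid $\fr(U,P)$ under disjoint union. Each $\gamma\in\fr(U,P)$ defines a morphism $\omt U_+\to\omt P_+$.

\begin{pr}\label{pfr}
1. The natural map $\fr(-,P)\to G(P)_0$ identifies $G(P)_0$ with the sheaf associated with the group completion of $\fr(-,P)$ modulo $\af^1$-homotopy.

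2. Let $E\in\sht$, $\xi\in E^0(P)$, and $\gamma=(U\leftarrow Z\to P)\in\fr(U,P)$. If $\xi$ vanishes over the residue fields of the generic points of $Z$, then $\gamma^*\xi$ vanishes on a dense open subset of $U$.
\end{pr}
\begin{proof}
1. This is the theorem of Garkusha and Panin \cite{gp1} on the level of $\pi_0$. For the present notion of framing and for all perfect fields see \cite[\S1.3 and \S3.5]{e1}.

2. By \cite[\S1.1 and \S3]{e2}, the map $\gamma^*$ is the composite of the pullback $E^0(P)\to E^0(Z)$ and a Gysin map $E^0(Z)\to E^0(U)$. Here $E^0(Z)$ is computed in $SH(Z)\simeq SH(Z_{red})$. After shrinking $U$, the scheme $Z_{red}$ is smooth and $\xi$ vanishes on it.
\end{proof}

\section{From homotopy modules to strictly homotopy invariant sheaves}\label{scomp}

A general $M\in HI$ has no transfers. We show that, unless $M_{-1}=0$, it nevertheless receives a non-zero morphism from a sheaf of the form $G(P)_0$. In \S\ref{sgood} we check that the universal finite syntomic morphism is in general position. In \S\ref{skey} we construct the morphism, and in \S\ref{seq} we deduce that $\dima=\dimt$.

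\subsection{Good finite syntomic morphisms}\label{sgood}

\begin{defi}
For a finite syntomic $\pi:Z\to B$, let $Z_{\ge r}\subset Z$ be the closed set where the fibre of $\Omega_{Z/B}$ has dimension $\ge r$. We call $\pi$ {\it good} if $B,Z\in Sm$ and $Z_{\ge r}$ has codimension $\ge r$ in $Z$ for every $r$.
\end{defi}

Goodness is preserved by smooth base change and by finite disjoint unions over a fixed base.

Let $\mathcal A_n$ be the $k$-scheme of syntomic commutative unital algebra structures on the module $\oo^n$. It is open in the affine scheme of structure constants. Let $\mathcal Z_n\to\mathcal A_n$ be the spectrum of the universal algebra.

\begin{lem}\label{lgood}
The morphism $\mathcal Z_n\to\mathcal A_n$ is good.
\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed. The obstruction to lifting a finite syntomic algebra along a square-zero extension lies in a group $\operatorname{Ext}^2(L,-)$, which vanishes. A basis lifts as well. Hence $\mathcal A_n$ is smooth.

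Fix $h\in\mathcal A_n(k)$ and embed the fibre $Z_h$ into some $\af^N$. Since $Z_h$ is a finite local complete intersection, there is a map $\varphi:\af^N\to\af^N$ that cuts out $Z_h$ in a neighbourhood of it. Let $\Lambda$ be the space of affine-linear maps $\af^N\to\af^N$, and put
$$Z'=\{(x,\lambda)\in\af^N\times\Lambda:\ \varphi(x)+\lambda(x)=0\}.$$
The map $(x,\lambda)\mapsto(x,d_x(\varphi+\lambda))$ is an isomorphism of $Z'$ with $\af^N\times\operatorname{Mat}_N$. So $Z'$ is smooth of dimension $\dim\Lambda$. The fibre of $\Omega_{Z'/\Lambda}$ has dimension $\ge r$ exactly where the matrix has corank $\ge r$, and this locus is empty or has codimension $r^2$.

By the \'etale local structure of quasi-finite morphisms, there are an \'etale neighbourhood $\Lambda'$ of $0\in\Lambda$ and an open $Z''\subset Z'\times_\Lambda\Lambda'$ that is finite over $\Lambda'$ and has fibre $Z_h$ over $0$. It is syntomic over $\Lambda'$, as both are smooth of the same dimension. Shrink $\Lambda'$ and lift the given basis of $\oo(Z_h)$. We obtain a morphism $\Lambda'\to\mathcal A_n$ that sends $0$ to $h$ and pulls $\mathcal Z_n$ back to $Z''$.

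Let $z\in Z_h$. Near $z$, the subscheme $\mathcal Z_n\subset\af^n\times\mathcal A_n$ is given by $n$ equations. Their pullbacks define the smooth subscheme $Z''\subset\af^n\times\Lambda'$ of codimension $n$, so they have independent differentials at $z$. Then so do the original equations, and $\mathcal Z_n$ is smooth at $z$.

Finally, let $C$ be a component of $(\mathcal Z_n)_{\ge r}$ through $z$. Since $\mathcal Z_n$ is smooth, the preimage of $C$ in $Z''$ has codimension at most $\operatorname{codim}C$ at $z$. This preimage lies in $Z''_{\ge r}$. Hence $\operatorname{codim}C\ge r^2\ge r$.
\end{proof}

\subsection{Transfers for sections of contractions}\label{skey}

An {\it oriented correspondence} from $B$ to $P$ is a diagram $B\stackrel{\pi}{\leftarrow}Z\to P$ with $\pi$ finite syntomic, together with a trivialization $\theta$ of $\det L_{Z/B}$. We call it good if $\pi$ is good. The isomorphism classes form a monoid $\ori(B,P)$. Taking determinants gives an additive natural map $\fr(-,P)\to\ori(-,P)$.

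\begin{pr}\label{pkey}
Let $M\in HI$ and $q\ge1$; if $q=1$, assume that $M_{-2}=0$. Let $Y\in Sm$ be affine with $M_{-q}(Y)\ne0$. Then there is a non-zero morphism $G(Y\times\gm^q)_0\to M$.
\end{pr}
\begin{proof}
Put $P=Y\times\gm^q$ and fix $0\ne a\in M_{-q}(Y)$. The sheaf $M$ is homotopy invariant. So by Proposition \ref{pfr}(1) it suffices to construct an additive natural transformation $\tau:\ori(-,P)\to M$ with $\tau(\mathrm{id}_P)\ne0$.

\smallskip
{\it Step 1: a class with supports.} Let $\gamma=(B\stackrel{\pi}{\leftarrow}Z\stackrel{g}{\to}Y,\theta)$ be a good correspondence to $Y$. Let $V\to B$ be the vector bundle with sheaf of sections $(\pi_*\oo_Z)^q$. A point of $V$ over $b$ is a $q$-tuple of functions on the fibre $Z_b$.

Let $W\subset Z\times_BV$ be the zero locus of the evaluation map to $\af^q$. It is a vector subbundle of corank $q$ over $Z$, so it is smooth. The projection $p:W\to V$ is finite. The orientation $\theta$ and the $q$ equations of $W$ trivialize $\det L_{W/V}$. Put $D=p(W)$, and let $D'\subset D$ be the closed set over which the fibres of $p$ have length $\ge2$.

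We claim that $D'$ has codimension $\ge2q$ in $V$. We may assume that $B$ is connected. A geometric point of $D'$ is a tuple that vanishes on a subscheme of length two of some $Z_b$. Such a subscheme is either a pair of distinct points or a tangent direction. The pairs are parametrized by an open subset of $Z\times_BZ$, of dimension $\le\dim B$. The tangent directions are parametrized by $\p(\Omega_{Z/B})$, which has dimension $<\dim B$ by goodness. Vanishing on a fixed subscheme of length two imposes $2q$ independent linear conditions on the tuple. This proves the claim.

Now consider the exact sequence
$$H^q_{D'}(V,M)\to H^q_D(V,M)\to H^q_{D\setminus D'}(V\setminus D',M)\to H^{q+1}_{D'}(V,M).$$
Both outer terms vanish by Remark \ref{rhi}(1). For the last one we use $2q>q+1$ if $q\ge2$, and $M_{-2}=0$ if $q=1$. Over $V\setminus D'$ the finite morphism $p$ has fibres of length $\le1$, so it is a closed embedding $\iota$. The determinant of its normal bundle is $\det L_{W/V}$, which we have trivialized. We define $c_\gamma\in H^q_D(V,M)$ as the unique class that restricts to $\iota_*(g^*a)$ on $V\setminus D'$.

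These classes have two properties.

(a) Let $B'\to B$ be a morphism in $Sm$ such that the pullback $\gamma'$ of $\gamma$ is also good. Then $c_{\gamma'}$ is the pullback of $c_\gamma$. Indeed, $V$, $W$, $D$, $D'$, and the trivialization commute with base change. The two embeddings $\iota$ form a cartesian square of smooth schemes and both have codimension $q$. So the square is transversal, and Proposition \ref{phi}(2) applies.

(b) If $\gamma=\gamma_1\sqcup\gamma_2$, then $V=V_1\times_BV_2$ and $c_\gamma=pr_1^*c_{\gamma_1}+pr_2^*c_{\gamma_2}$. Indeed, $W$ is the disjoint union of the pullbacks of $W_1$ and $W_2$, and $D'$ contains the preimages of $D'_1$ and $D'_2$. So the equality holds on $V\setminus D'$ by Proposition \ref{phi}(2), and this is sufficient.

\smallskip
{\it Step 2: good correspondences to $P$.} Such a correspondence is a pair $(\gamma,u)$, where $\gamma$ is as in Step 1 and $u_1,\dots,u_q$ are units on $Z$. Let $s_1,\dots,s_q$ be the coordinates on $\af^q$. The functions $1-s_l+s_lu_l$ define a $B$-morphism $B\times\af^q\to V$. On the faces $s_l=0$ and $s_l=1$ the $l$-th function is a unit, so these faces are sent into $V\setminus D$. We obtain a pointed map
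$$B_+\wedge(\af^1/\{0,1\})^{\wedge q}\to V/(V\setminus D).$$
Its source is $\af^1$-equivalent to $B_+\wedge S^q$. Hence the pullback of $c_\gamma$ is an element $\tau(\gamma,u)\in M(B)$. By (b), $\tau$ is additive. By (a), it commutes with every base change whose result is good.

For the identity correspondence we have $V/(V\setminus D)=P_+\wedge T^q$. The class $c_\gamma$ comes from the non-zero class in $\tilde H^q(Y_+\wedge T^q,M)$ that corresponds to $a$. So $\tau(\mathrm{id}_P)$ is the pullback of this class along $Y_+\wedge\sigma^{\wedge q}$, where
$$\sigma:\mathbb{G}_{m+}\wedge(\af^1/\{0,1\})\to(\gm,1)\wedge(\af^1/\{0,1\})\to T,\qquad(u,s)\mapsto1-s+su.$$
The first arrow has a section in $\sh$. The second one is an $\af^1$-equivalence. Indeed, it is obtained from the map of contractible spaces $(\gm,1)\wedge(\af^1,0)\to(\af^1,1)$ by collapsing $\gm$, which sits in the source at $s=1$. Thus the pullback is injective, and $\tau(\mathrm{id}_P)\ne0$.

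\smallskip
{\it Step 3: all correspondences.} Consider oriented correspondences to $P$ equipped with a basis of $\pi_*\oo_Z$ of size $n$. They are classified by a scheme $B_n$. It is the Weil restriction along $\mathcal Z_n\to\mathcal A_n$ of a smooth affine $\mathcal Z_n$-scheme, namely the product of $P$ with the $\gm$-torsor of orientations. Hence $B_n$ is smooth over $\mathcal A_n$, and the universal correspondence $\delta_n\in\ori(B_n,P)$ is good by Lemma \ref{lgood}.

If $\delta\in\ori(U,P)$ has a basis with classifying map $x:U\to B_n$, put $\tau(\delta)=x^*\tau(\delta_n)$. For good $\delta$ this agrees with Step 2. The projection and the action $GL_n\times B_n\to B_n$ pull $\delta_n$ back to isomorphic good correspondences. So they have the same effect on $\tau(\delta_n)$, and $\tau(\delta)$ does not depend on the basis.

Bases exist Zariski locally on $U$. Gluing, we obtain a natural transformation $\tau:\ori(-,P)\to M$. Locally, any sum of two correspondences is pulled back from the sum of two good correspondences over some $B_n\times B_{n'}$. Hence $\tau$ is additive.
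\end{proof}

\subsection{The equality of the two homotopy dimensions}\label{seq}

\begin{lem}\label{ltors}
Let $\mathcal C$ be either $HI$ or the category of homotopy modules. Let $\Phi$ be a non-zero right exact functor from $\mathcal C$ to abelian groups that respects direct sums. Then there is a non-zero $N\in\mathcal C$ such that $\Phi$ kills no non-zero subobject of $N$.
\end{lem}
\begin{proof}
The objects killed by $\Phi$ are closed under sums, quotients, and extensions. Choose $M$ with $\Phi(M)\ne0$. It has a largest subobject $M'$ killed by $\Phi$, and $N=M/M'$ has the required property.
\end{proof}

\begin{theo}\label{tcomp}
For every pro-scheme $S$ we have $\dima S=\dimt S$.
\end{theo}
\begin{proof}
Suppose that $m=\dima S>\dimt S$; in particular, $m\ge1$. The functor $\Phi=H^m(S,-)$ on $HI$ is non-zero, right exact, and respects sums. Take $N$ as in Lemma \ref{ltors}.

Since $\Phi$ kills all the sheaves $G(P)_0$ and their quotients, every morphism $G(P)_0\to N$ is zero. Proposition \ref{pkey} with $q=2$ gives $N_{-2}=0$. We may therefore apply it with $q=1$, and obtain $N_{-1}=0$. Then $N_{-m}=0$, and $\Phi(N)=0$ by Remark \ref{rhi}(1). This contradicts the choice of $N$.
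\end{proof}

\section{The acyclicity of primitive schemes}\label{sprim}

In \S\ref{srings} we isolate the property of a ring that our argument uses, and verify it for several classes of rings. In \S\ref{svan} we show that it bounds $\dima$.

\subsection{A condition on generators of ideals}\label{srings}

\begin{defi}
Let $R$ be a Noetherian ring and $c\ge1$.

1. We say that $R$ satisfies $(*_c)$ if the following holds for every ideal $I$ of every finite $R$-algebra $A$: if $I/I^2$ is generated by $c$ elements, then so is $I$.

2. Following \cite{eg}, we call $R$ an {\it LG ring} if each $f\in R[x_1,\dots,x_n]$ whose values generate the unit ideal takes an invertible value.
\end{defi}

Primitive rings are LG, because the values of a polynomial lie in the ideal of its coefficients. Semi-local rings are LG by the Chinese remainder theorem. So the LG condition covers Definition 1.5.1 of \cite{b13} for both finite and infinite $k$.

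The next proposition is standard commutative algebra. Part 1 is contained in \cite{eg}, and part 3 uses the usual general position argument (cf.\ \cite{mk}). We include the short proofs.

\begin{pr}\label{prings}
1. If $R$ is LG, then $\pic A=0$ for every finite $R$-algebra $A$.

2. If $\pic A=0$ for every finite $R$-algebra $A$, then $R$ satisfies $(*_1)$.

3. If the space $\mx R$ of maximal ideals has dimension $<c$, then $R$ satisfies $(*_c)$.
\end{pr}
\begin{proof}
1. Write $A=A'/(b_1,\dots,b_r)$ with $A'$ finite and free over $R$. Present an invertible $A$-module as the image of an idempotent matrix $e$, and lift $e$ to a matrix $e'$ over $A'$. Consider $f=we'v+\sum t_lb_l$, where the row $w$, the column $v$, and the $t_l$ are variables with values in $A'$. Its norm is a polynomial over $R$ in the coordinates of these variables.

Let $\mathfrak m\in\mx R$. In each local factor of $A'/\mathfrak mA'$, some $b_l$ or some entry of $e'$ is a unit. So $f$ takes an invertible value modulo $\mathfrak m$, and its norm takes a value outside $\mathfrak m$. By the LG property, $f$ takes an invertible value in $A'$. Then $wev$ is a unit of $A$, and $ev$ generates the module.

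2. Let $I=(x)+I^2$. By Nakayama's lemma there is a $z\in I$ with $(1-z)I\subset(x)$. Thus $I=(z,x)$, and $z(1-z)=xy$ for some $y$. The matrix $e=\left(\begin{smallmatrix}z&x\\y&1-z\end{smallmatrix}\right)$ is an idempotent of rank one, and $(z,x)e=(z,x)$. Hence the row $(z,x)$ maps the image of $e$ onto $I$. This image is free of rank one, so $I$ is principal.

3. The irreducible closed subsets of a maximal spectrum correspond to the primes that are intersections of maximal ideals. Contraction from $A$ to $R$ preserves such primes, as well as strict inclusions of primes. Hence $\dim\mx A<c$.

Let $I=(x_1,\dots,x_c)+I^2$. Let $\mathcal X_l$ be the space of maximal ideals that contain $x_1,\dots,x_l$ and do not contain $I$. For $l=1,\dots,c$ in turn, choose a point on each irreducible component of $\mathcal X_{l-1}$. By the Chinese remainder theorem we can change $x_l$ modulo $I^2$ so that it vanishes at none of these points. Then $\dim\mathcal X_l<c-l$, and $\mathcal X_c$ is empty. So $x_1,\dots,x_c$ generate $I$ at the maximal ideals that do not contain $I$. At the remaining ones they do so by Nakayama's lemma.
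\end{proof}

\subsection{The vanishing theorem}\label{svan}

In the following lemma we work in $\sht$ and omit $\omt$ from the notation.

\begin{lem}\label{lnull}
Let $X\in Sm$ be affine of pure dimension $d\ge1$ with trivial tangent bundle, and let $Z\subset X$ be closed. Let $x:B\to X$ be a morphism in $Sm$ with graph $\Gamma\subset X\times B$. Suppose that $f_1,\dots,f_d\in\oo(X\times B)$ satisfy the following conditions.

(i) They vanish on $\Gamma$ and generate its conormal sheaf.

(ii) The set $C_1=(Z\times B)\cap\{f_1=\dots=f_{d-1}=0\}$ is finite over $B$.

(iii) The set $C_0=C_1\cap\{f_d=0\}$ lies in $\Gamma$.

Then the morphism $B_+\to X/(X\setminus Z)$ induced by $x$ is zero.
\end{lem}
\begin{proof}
For a closed $C\subset X\times B$ put $[C]=(X\times B)/(X\times B\setminus C)$. We first recall the Pontryagin--Thom maps to these objects.

Embed $X$ into $\af^N$. The normal bundle is stably trivial, so we can make it trivial by increasing $N$. Choose $\nu_1,\dots,\nu_{N-d}:X\to\af^N$ that give a basis of it. The map $X\times\af^{N-d}\to\af^N$, $(y,v)\mapsto y+\sum v_l\nu_l(y)$, is \'etale along $X\times0$. Hence it is \'etale on some open neighbourhood of $X\times0$ in which the preimage of $X$ is exactly $X\times0$. Nisnevich excision gives $\af^N_B/(\af^N_B\setminus C)\cong T^{N-d}\wedge[C]$.

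If $C$ is finite over $B$, then it is closed in $\p^N_B$ and misses $\p^{N-1}_B$. So we have morphisms
$$T^N\wedge B_+\cong\p^N_B/\p^{N-1}_B\to\p^N_B/(\p^N_B\setminus C)\cong T^{N-d}\wedge[C].$$
Desuspending, we get $t_C:T^d\wedge B_+\to[C]$. These morphisms are compatible with the projections $[C]\to[C']$ for $C'\subset C$. Moreover, $t_\Gamma$ is invertible, since $\p^N_B\setminus\Gamma$ is a line bundle over $\p^{N-1}_B$.

Now consider the $\af^1$-family of morphisms
$$\psi_s=(f_1,\dots,f_{d-1},\ (1-s)f_d+s,\ pr_X):\ X\times B\to\af^d\times X.$$
The preimage of $0\times Z$ always lies in $C_1$. It equals $C_0$ for $s=0$ and is empty for $s=1$. Hence the composite
$$[C_1]\to[C_0]\stackrel{\psi_0}{\longrightarrow}T^d\wedge X/(X\setminus Z)$$
is zero. By (ii), $t_{C_0}$ factors through $[C_1]$, so $\psi_0\circ t_{C_0}=0$. By (iii), $t_{C_0}$ also factors through the isomorphism $t_\Gamma$. Therefore the composite $[\Gamma]\to[C_0]\to T^d\wedge X/(X\setminus Z)$ is zero.

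By (i), the $f_l$ cut out the scheme $\Gamma$ in some open neighbourhood $O$ of it. So $\psi_0$ is a transversal morphism of smooth pairs $(O,\Gamma)\to(\af^d\times X,0\times X)$, and the last composite factors as
$$[\Gamma]=O/(O\setminus\Gamma)\to T^d\wedge X_+\to T^d\wedge X/(X\setminus Z).$$
By the naturality of homotopy purity, the first arrow is $T^d\wedge x$ up to an isomorphism of its source with $T^d\wedge B_+$. Since $T$ is invertible, the lemma follows.
\end{proof}

\begin{theo}\label{taff}
Let $S=\spe R$ be an affine pro-scheme.

1. If $R$ satisfies $(*_c)$, then $\dima S<c$.

2. If all finite $R$-algebras have trivial Picard groups, then $\dima S=0$. This applies to all LG rings, and so to all primitive schemes.

3. One always has $\dima S\le\dim\mx R$.
\end{theo}
\begin{proof}
Parts 2 and 3 follow from part 1 and Proposition \ref{prings}. For part 1 it suffices to show that $\dimt S<c$, by Theorem \ref{tcomp}.

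Let $F$ be a homotopy module and $i\ge c$. By Remark \ref{rhi}(2), any class in $H^i(S,F_0)$ comes from a morphism $\omt(X/(X\setminus Z))\to F[i]$. Here $X$ is an affine model and $Z\subset X$ is closed of codimension $\ge c$. Let $x:S\to X$ be the natural map. It is enough to find a model $B$ for which $B_+\to X/(X\setminus Z)$ is zero in $\sht$.

Embed $X$ into an affine space. The total space of the normal bundle is affine and has trivial tangent bundle. Replace $X$ by this total space, $Z$ by its preimage, and $x$ by its composite with the zero section. The old morphism factors through the new one. So we may assume that $X$ has trivial tangent bundle; it need no longer be a model. We may also assume that $Z\ne\varnothing$, so that $d=\dim X\ge c$.

Embed $X$ into $\af^N$. The closure of $Z$ in $\p^N$ meets the hyperplane at infinity in a set $Z_\infty$ of dimension $<d-c$. By graded prime avoidance there are forms $\phi_1,\dots,\phi_{d-c}$ over $k$, of degrees $\ge2$, that have no common zero on $Z_\infty$.

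Put $\mathcal R=\oo(X)\otimes_kR$. Let $J\subset\mathcal R$ be the ideal of the graph of $x$, and $\mathfrak z\subset\mathcal R$ the ideal of $Z\times S$. The $R$-module $J/J^2\cong x^*\Omega_X$ has a basis $e_1,\dots,e_d$. The polynomials of degree $\le1$ over $R$ in the coordinates of $\af^N$ surject onto $\mathcal R/J^2$. Adding such polynomials to the $\phi_l$, we obtain $f_1,\dots,f_{d-c}\in J$ with classes $e_1,\dots,e_{d-c}$.

The leading forms of these $f_l$ are still the $\phi_l$. Hence their common zero locus in $Z\times S$ is closed in $\p^N_S$. Being affine, it is finite over $S$. The graph of $x$ is finite over $S$ too. Therefore
$$A=\mathcal R/\big((f_1,\dots,f_{d-c})+\mathfrak zJ^2\big)$$
is a finite $R$-algebra. For $I=JA$, the module $I/I^2$ is generated by the $c$ elements $e_{d-c+1},\dots,e_d$. By $(*_c)$ there are $f_{d-c+1},\dots,f_d\in J$ whose images generate $I$. In other words,
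$$J=(f_1,\dots,f_d)+\mathfrak zJ^2.$$

This equality gives conditions (i) and (iii) of Lemma \ref{lnull} over $S$. Condition (ii) holds because $d-1\ge d-c$. The morphism $x$, the functions $f_l$, and the three conditions descend to some model $B$ of $S$. Lemma \ref{lnull} concludes the proof.
\end{proof}

\section{Motivic and real dimensions}\label{smot}

Throughout this section we assume that $\cd_2k(\sqrt{-1})<\infty$. This is automatic in characteristic $2$. It also holds for finite, algebraically closed, and real closed fields, and for finitely generated fields of characteristic $0$. In \S\ref{srho} we study the action of $\rho$ in large degrees, and in \S\ref{sform} we prove the dimension formula.

\subsection{The action of $\rho$ in large degrees}\label{srho}

\begin{lem}\label{lrho}
Let $F$ be a quotient of $G(P)$ for some $P\in Sm$, and suppose that $\eta$ is injective on $F$. Put $Q=F/\rho F$, and let $K$ be a function field over $k$. Then $Q_j(K)=0$ for all large $j$.
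\end{lem}
\begin{proof}
Let $d=\operatorname{trdeg}_kK$ and $j>d+\cd_2k(\sqrt{-1})$. Let $L/K$ be a finite extension, and let $I(L)$ be the fundamental ideal of the Witt ring $W(L)$ of symmetric bilinear forms. We claim that $I^j(L)=2I^{j-1}(L)$.

In characteristic $2$ both sides vanish: since $[L:L^2]=2^d$, all $j$-fold Pfister forms are isotropic, and hence metabolic. In other characteristics $\cd_2L(\sqrt{-1})<j$. So $I^j(L(\sqrt{-1}))=0$ by the Milnor conjecture \cite{ovv} and the Arason--Pfister theorem. This vanishing implies the claim by \cite[Corollary 35.27]{ekm}.

We have $K^{MW}_*(L)[\eta^{-1}]=W(L)[\eta^{\pm1}]$ by \cite[Lemma 3.10]{mo2}. In this ring $\eta\rho=-2$, and the image of $\eta^lK^{MW}_l(L)$ is $I^l(L)$ for $l\ge0$. So each element of $K_j^{MW}(L)$ is the sum of a multiple of $\rho$ and an element killed by a power of $\eta$. As $\eta$ is injective on $F$, we get
\begin{equation}\label{erho}
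K^{MW}_j(L)\cdot F_0(L)\subset\rho F_{j-1}(L).
\end{equation}

Let $y\in F_0(P)$ be the given generator and $u_1,\dots,u_j$ the coordinates on $\gm^j$. The composite
$$G(P\times\gm^j)\to G(P)\{j\}\to Q\{j\}$$
is an epimorphism, and it corresponds to the section $\xi=[u_1]\cdots[u_j]\,y$ of $Q_j$ over $P\times\gm^j$. By Proposition \ref{pfr}(1), $Q_j(K)$ is generated by the elements $\gamma^*\xi$, where $\gamma\in\fr(U,P\times\gm^j)$ and $k(U)=K$. By (\ref{erho}), $\xi$ vanishes at every point with values in a finite extension of $K$. So all these generators are zero by Proposition \ref{pfr}(2).
\end{proof}

\subsection{The dimension formula}\label{sform}

\begin{theo}\label{tmot}
If $\cd_2k(\sqrt{-1})<\infty$, then $\dima S=\max(\dimm S,\dimr S)$ for every pro-scheme $S$. If moreover $-1$ is a sum of squares in $k$, then $\dima S=\dimm S$.
\end{theo}
\begin{proof}
By Theorem \ref{tcomp} it suffices to rule out that $m=\dimt S$ exceeds both $\dimm S$ and $\dimr S$. Suppose that it does. The functor $\Phi(F)=\bigoplus_jH^m(S,F_j)$ on homotopy modules is then non-zero, right exact, and respects sums. It kills the modules on which $\eta$ is zero (by Proposition \ref{phm}(1)) and those on which $\rho$ is invertible.

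By Lemma \ref{ltors} there is an $F\ne0$ such that $\Phi$ kills no non-zero submodule of $F$. This property passes to twists and to non-zero submodules. It implies that $\eta$ is injective on $F$. If $\rho$ has a non-zero kernel, replace $F$ by this kernel; so $\rho$ is either zero or injective. Finally, replace $F$ by the image of a non-zero morphism $G(P)\to F\{l\}$.

Now Lemma \ref{lrho} and Remark \ref{rhi}(3) show that $H^*(S,(F/\rho F)_j)=0$ for large $j$. We claim that $H^m(S,F_j)=0$ for large $j$. This is clear if $\rho=0$. If $\rho$ is injective, then $\rho:H^m(S,F_{j-1})\to H^m(S,F_j)$ is bijective for large $j$. The direct limit of these groups is $H^m(S,F[\rho^{-1}]_0)=0$, and the claim follows.

For every $j$ we have an exact sequence
$$H^m(S,F_{j+1})\stackrel{\eta}{\to}H^m(S,F_j)\to H^m(S,(F/\eta F)_j)=0.$$
Descending induction on $j$ gives $\Phi(F)=0$, which is a contradiction.
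\end{proof}

\section{Direct summands of pro-spectra and of cohomology}\label{ssplit}

In \S\ref{sws} we list the facts about the Gersten weight structure that we need. In \S\ref{smain} we combine them with the previous sections.

\subsection{The Gersten weight structure: reminder}\label{sws}

Let $\gd$ be the triangulated category of pro-spectra of \cite[\S3]{b13}, and let $w$ be its Gersten weight structure. A {\it cohomology theory} is a cohomological functor $H$ from the compact objects of $\sh$ to an abelian category satisfying AB5. We extend it to $\gd$ as in \S4.1 of ibid. Then $H$ sends products to sums, and $H(S):=H(\om S_+)$ equals $\varinjlim H(\om X_{\lambda+})$.

The following is contained in Proposition 3.1.1, Theorem 3.3.1, and Proposition 2.1.3(15) of \cite{b13}.

\begin{pr}\label{pws}
Let $S$ be a pro-scheme and $n\ge0$.

1. We have $\om S_+\in\gd_{w\ge0}$. Moreover, $\om S_+\in\gd_{w\le n}$ if and only if $\varinjlim\sh(\om X_{\lambda+},\om Y_+[i])=0$ for all $Y\in Sm$ and $i>n$.

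2. Let $S'\subset S$ be an open sub-pro-scheme whose complement has codimension $>n$. Then the cone of $\om S'_+\to\om S_+$ lies in $\gd_{w\ge n+1}$.

3. The coniveau tower of $S$ gives an augmented weight complex
$$\dots\to\prod_{x\in S^{(1)}}\om x_+\{1\}\to\om\spe k(S)_+\to\om S_+\to0,$$
where $S^{(i)}$ is the set of points of codimension $i$. This complex is contractible if $\om S_+\in\gd_{w=0}$.
\end{pr}

Applying $H$ to the last complex, one obtains the augmented Cousin complex of $H$ on $S$.

\subsection{The splitting theorem}\label{smain}

\begin{theo}\label{tmain}
Let $S$ be a pro-scheme over a perfect field $k$, and let $n\ge0$.

I. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\om S_+\in\gd_{w\le n}$.
\item[(b)] The morphism $\om S'_+\to\om S_+$ has a section for each open $S'\subset S$ whose complement has codimension $>n$. In particular, $H(S)$ is a direct summand of $H(S')$ for every cohomology theory $H$.
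\item[(c)] $H^i(S,F_0)=0$ for every homotopy module $F$ and every $i>n$.
\end{enumerate}
If $\cd_2k(\sqrt{-1})<\infty$, they are also equivalent to
\begin{enumerate}
\item[(d)] $\dimm S\le n$ and $\dimr S\le n$.
\end{enumerate}

II. For $n=0$, conditions (a)--(c) hold if and only if the augmented Cousin complex
$$0\to H(S)\to H(k(S))\to\bigoplus_{x\in S^{(1)}}H(\om x_+\{1\})\to\bigoplus_{x\in S^{(2)}}H(\om x_+\{2\})\to\dots$$
is split exact for every cohomology theory $H$.

III. Let $S=\spe R$ be affine.

1. Conditions (a)--(c) hold with $n=0$ if all finite $R$-algebras have trivial Picard groups. In particular, they hold if $S$ is primitive or, more generally, if $R$ is LG.

2. Conditions (a)--(c) always hold with $n=\dim\mx R$.
\end{theo}
\begin{proof}
I. By Theorem \ref{tcomp}, (c) is equivalent to $\dima S\le n$. Under the assumption on $k$, so is (d) by Theorem \ref{tmot}. The equivalence of this inequality with (a) and (b) is due to Bondarko \cite[\S3]{b18}; we recall the argument.

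Let $\dima S\le n$ and $Y\in Sm$. By Morel's connectivity theorem \cite{mo1}, the homotopy sheaves $\pi_bE$ of $E=\om Y_+$ lie in $HI$ and vanish for $b<0$. The descent spectral sequence $H^a(S,\pi_bE)\Rightarrow E^{a-b}(S)$ has finitely many non-zero columns. It gives $E^i(S)=0$ for $i>n$, so (a) holds by Proposition \ref{pws}(1).

Assume (a). By Proposition \ref{pws}(2) and the orthogonality axiom for $w$, the morphism from $\om S_+$ to the cone of $\om S'_+\to\om S_+$ is zero. This gives (b).

Assume (b), and let $M\in HI$ and $i>n$. By Remark \ref{rhi}(2), each class in $H^i(S,M)$ vanishes on some $S'$ as in (b). Restriction to $S'$ is injective, so the class is zero.

II. Condition (a) implies the splitting by Proposition \ref{pws}(1,3). Conversely, the Cousin complex of the theory represented by $M\in HI$ computes $H^*(S,M)$. So its exactness for all $M$ gives $\dima S=0$.

III. This follows from part I and Theorem \ref{taff}.
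\end{proof}

\begin{coro}\label{cconj}
Let $S$ be primitive and $E\in\sht^{t\le0}$. Then
$$\varinjlim\sht(\omt X_{\lambda+}\wedge T^j,E[i])=0\quad\text{for all integers } i>j.$$
\end{coro}
\begin{proof}
The group in question is the cohomology of $S$ in degree $i-j>0$ with coefficients in $E\{-j\}\in\sht^{t\le0}$. It vanishes by Theorem \ref{taff}(2) and the descent spectral sequence.
\end{proof}

This is the vanishing statement that Remark 6.1.3(3) of \cite{b13} conjectures for fields in which $-1$ is a sum of squares.

\section{Examples and remarks}\label{sex}

In \S\ref{sreal} we show that the real condition in Theorem \ref{tmain}(I.d) is needed, even for $n=0$. In \S\ref{sinf} we show that Theorem \ref{tmot} fails without its assumption on $k$. In \S\ref{srem} we comment on the bounds for affine schemes.

\subsection{A variety with trivial motive and a non-split Cousin complex}\label{sreal}

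The example is an affine modification; see \cite{dpo} for the use of this construction in $\af^1$-homotopy theory.

\begin{pr}\label{preal}
If $k$ is formally real, then there is a smooth connected affine variety $X/k$ with $\dimm X=0$ and $\dimr X\ge2$.
\end{pr}
\begin{proof}
The construction is defined over $\mathbb Q$. Put $\epsilon=\operatorname{diag}(1,-1)$, and define $f:SL_2\to SL_2$ by $f(g)=g^2\epsilon g^{-1}\epsilon^{-1}$. In the space $\af^8$ of pairs of $2\times2$ matrices consider the smooth subvarieties
$$C=\{(f(g),g):\ g\in SL_2\}\ \subset\ D=SL_2\times\af^4.$$
Let $X$ be the complement of the strict transform of $D$ in the blow-up of $\af^8$ along $C$. It is the affine chart of the blow-up that corresponds to the equation of $D$.

The scheme-theoretic preimage $D'\subset X$ of $D$ is an affine bundle over $C$, and $X\setminus D'=\af^8\setminus D$. Compare the purity triangles for the pairs $(X,D')$ and $(\af^8,D)$. They give
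\begin{equation}\label{econe}
\co(\om X_+\to\om\af^8_+)\cong T\wedge\co(\om D'_+\to\om D_+)\cong T\wedge\co(\om f).
\end{equation}

The Voevodsky motive of $SL_2$ is $\z\oplus\z(2)[3]$, and $f$ fixes the unit matrix. It acts on $\z(2)[3]$ by its degree on $SL_2(\com)\simeq S^3$. This degree is $1$, since $\epsilon$ can be joined to the unit matrix in $GL_2(\com)$. So (\ref{econe}) shows that the motive of $X$ is $\z$. Hence $\dimm X=0$.

On the other hand, $SL_2(\re)$ deformation retracts onto $SO(2)$, and there $f(g)=g^3$. The real realization of (\ref{econe}) gives $H^2(X(\re),\z)=\z/3$. The same holds for $X_r$ over any real closed field, because semi-algebraic cohomology is invariant under extensions of real closed fields \cite{df}. Now take for $\mathcal G$ in Proposition \ref{phm}(2) the skyscraper sheaf $\z$ at an ordering of $k$. We obtain $\dimr X\ge2$.
\end{proof}

Combining this with Theorem \ref{tmot}, we get the following.

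\begin{coro}
Let $\cd_2k(\sqrt{-1})<\infty$. The conditions $\dimm S=0$ and $\dima S=0$ are equivalent for all pro-schemes $S$ if and only if $-1$ is a sum of squares in $k$.
\end{coro}

\subsection{A base field of infinite cohomological dimension}\label{sinf}

\begin{pr}\label{pinf}
Over $k=\com(t_1,t_2,\dots)$ there is a pro-scheme $S$ with $\dimr S=0$, $\dimm S\le3$, and $\dima S=4$.
\end{pr}
\begin{proof}
We will remove infinitely many surfaces from $\af^6$, whose coordinates we denote by $x_1,\dots,x_6$. For $i\ge1$ let $L_i\subset\af^6$ be the line $\{(i,*,0,0,0,0)\}$. We attach a surface to each of the lists
$$((i,1),(i,1))\qquad\text{and}\qquad((i,1),(i+1,1),(i+1,t_i)),\qquad i\ge1.$$
Given a list $((i_l,\lambda_l))_{1\le l\le r}$, put $p(z)=\prod_{l=1}^r(z-l)$. Choose $a,b\in k[z]$ such that $a$ is non-constant, $a(l)=i_l$, and $b(l)=\lambda_l$. Choose also a constant $c\in k$, taking distinct constants for distinct lists. On the smooth surface $\Sigma=\{xy=p(z)\}$ consider the morphism
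$$\nu=(a(z),\ b(z)y,\ p(z)y,\ x,\ xz,\ cx):\ \Sigma\to\af^6.$$

This morphism is finite. Indeed, $z$ is integral over $k[a(z)]$, and $y\in k[z,by,py]$ because $b$ and $p$ are coprime. It embeds $\{x\ne0\}\cong\gm\times\af^1$ into $\{x_4\ne0,\ x_6=cx_4\}$. It maps the line $\{x=0,\ z=l\}$ isomorphically onto $L_{i_l}$, by $x_2=\lambda_ly$.

Let $V$ be a finite union of the surfaces $\nu(\Sigma)$. Then $L=V\cap\{x_4=0\}$ is a disjoint union of lines $L_i$, and $V\setminus L$ is a disjoint union of copies of $\gm\times\af^1$. We let $S$ be the system of all $\af^6\setminus V$.

Let $F$ be a homotopy module, and put $A_e(V)=H^{6-e}_V(\af^6,F_*)$. For $m\ge1$ we have $H^m(\af^6\setminus V,F_*)=A_{5-m}(V)$. The groups $A_*(V)$ are the homology of the Rost--Schmid complex of $V$, whose terms are twisted by top differential forms. This complex is covariant for finite morphisms; see \cite{fe}.

By homotopy invariance, $A_*(L_i)$ is concentrated in degree $1$, where it equals $F_*(k)\,dx_2$. Likewise $A_*(\gm\times\af^1)$ is concentrated in degree $2$, where it equals $(F_*(k)\oplus[x]F_*(k))\,\omega$. Here
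$$\omega=\frac{dx\wedge dz}{x}=\frac{dx\wedge dy}{p'(z)}$$
is a nowhere vanishing form on $\Sigma$. By localization, $A_0(V)=0$, and $A_1(V)$ is the cokernel of the boundary map $\partial:A_2(V\setminus L)\to A_1(L)$.

We compute $\partial$ on $\Sigma$ and push the result forward. Let $\phi\in F_*(k)$. The class $\phi\,\omega$ extends to $\Sigma$, so it has no residues. The residue of $[x]\phi\,\omega$ on the $l$-th line is $\phi\,dy$, since the complex numbers $\pm p'(l)$ are squares. Its image on $L_{i_l}$ is $\langle\lambda_l\rangle\phi\,dx_2$.

Write $e_i$ for the form $dx_2$ on $L_i$. We conclude that $H^m(S,F_*)=0$ for $m>4$, and that $H^4(S,F_*)$ is the quotient of $\bigoplus_iF_*(k)e_i$ by the relations
$$2\phi e_i=0,\qquad\phi e_i+(1+\langle t_i\rangle)\phi e_{i+1}=0.$$
That is,
$$H^4(S,F_*)=\varinjlim\Big(F_*(k)/2\xrightarrow{1+\langle t_1\rangle}F_*(k)/2\xrightarrow{1+\langle t_2\rangle}\dots\Big).$$

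If $\eta$ kills $F$, then each $\langle t_i\rangle$ acts as $1$ and the limit is zero. So $\dimm S\le3$ by Proposition \ref{phm}(1). Now take $F=K^{MW}_*[\eta^{-1}]$, so that $F_0(k)=W(k)=W(k)/2$. The forms $\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_n\rangle$ are anisotropic over $k$, so the limit is non-zero. Hence $\dimt S=4$, and $\dima S=4$ by Theorem \ref{tcomp}. Lastly, $\dimr S=0$ since $k$ has no orderings.
\end{proof}

\subsection{Remarks on the bounds for affine schemes}\label{srem}

\begin{rema}
1. The bound $\dima S\le\dim\mx R$ is attained for every value $n\ge1$ of the right hand side and every Krull dimension $n+e$. Take $k=\re$ and the sphere $Q=\{x_0^2+\dots+x_n^2=1\}$. Let $\mathfrak a$ be the ideal of $Q\times0$ in $Q\times\af^e$, and put $R=(1+\mathfrak a)^{-1}\oo(Q\times\af^e)$. Then $\mx R=\mx\oo(Q)$ has dimension $n$. The variety $Q$ is a retract of $S$, and $H^n(Q(\re),\z)\ne0$. So $\dima S=n$.

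2. Part 2 of Theorem \ref{taff} is not a special case of part 3. For a smooth connected affine $X$, let $R$ be the localization of $\oo(X)[t]$ at all polynomials whose coefficients generate the unit ideal. This is the standard example of a primitive ring, and $\dim\mx R=\dim X$.
\end{rema}

\end{document}
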